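\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\pP}{{}^p\!P}
\newcommand{\ph}{{}^p h}
\DeclareMathOperator{\Hom}{Hom}

\title{Low-degree coefficients of $p$-Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Patimo's formula for the coefficient of $q$ to the $p$-Kazhdan--Lusztig polynomials of all Kac--Moody groups, for all primes $p$. We also show that the coefficient of $q^k$ can differ from its classical value only if a difference already occurs on a subinterval of length at most $2k$.
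\end{abstract}

Let $x\leq y$ be elements of a Coxeter group $W$ and let $q_{x,y}$ be the coefficient of $q$ in the Kazhdan--Lusztig polynomial $P_{x,y}(q)$. Dyer \cite{Dy} expressed $q_{x,y}$ in terms of linear algebra. For Weyl groups of type $ADE$, Patimo \cite{Pat} proved the combinatorial formula
\begin{equation}\label{patimo}
q_{x,y}=c_{x,y}-g_{x,y}.
\end{equation}
Here $c_{x,y}$ counts the coatoms of $[x,y]$, and $g_{x,y}$ is the least size of a diamond generating set of edges (see Section \ref{secBI}). Barkley, Gaetz and Lam \cite{BGL} then established \eqref{patimo} for every Coxeter group. Proofs that the whole of $P_{x,y}$ depends only on the poset $[x,y]$ have since appeared in the preprints \cite{OAI} and \cite{GGZZ}.

These results concern characteristic zero. If $W$ is the Weyl group of a Kac--Moody group, the parity sheaves of \cite{JMW} give a polynomial $\pP_{x,y}(q)$ for each characteristic $p$, with ${}^0\!P_{x,y}=P_{x,y}$. These \emph{$p$-Kazhdan--Lusztig polynomials} replace the classical ones in modular representation theory, and they are much harder to control. They are not invariants of the poset. Moreover, for the symmetric group $S_n$ they differ from the classical polynomials at primes which are exponentially large in $n$ \cite{Wi}.

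Our main result extends \eqref{patimo} to this setting, with no restriction on the group or on $p$. Call a Bruhat interval of length $2$ a \emph{square}. Its four edges are labelled by roots. We say that it is \emph{$p$-singular} if $p$ divides the index of the lattice spanned by the two lower labels in the lattice spanned by all four. Let ${}^pt_{x,y}$ be the number of $z\in[x,y]$ with $\ell(y)-\ell(z)\geq 2$ such that every square $[z,w]$ with $w\leq y$ is $p$-singular. We prove in Theorem \ref{main} that the coefficient of $q$ in $\pP_{x,y}$ is
\begin{equation}\label{mainformula}
{}^pq_{x,y}=c_{x,y}-g_{x,y}+{}^pt_{x,y}.
\end{equation}
In type $ADE$ no square is singular, so Patimo's formula holds unchanged in every characteristic. Even for this case, we use \eqref{patimo} as an input.

The proof occupies Sections \ref{secBI} to \ref{secMain}. We first identify ${}^pq_{x,y}-q_{x,y}$ with a sum of first Betti numbers of punctured slices in a Schubert variety. We then compute these numbers for squares, and reduce the general case to squares by a spectral sequence. The closest earlier work in positive characteristic is that of Fiebig and Williamson \cite{FW} and of Juteau and Williamson \cite{JuW} on the $p$-smooth locus, that is, on the condition $\pP_{x,y}=1$.

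Formula \eqref{mainformula} shows that the dependence of the linear term on $p$ is governed by subintervals of length $2$. In Section \ref{secHigher} we prove a counterpart in all degrees: if $\pP=P$ on every subinterval of $[x,y]$ of length at most $2k$, then
\[\pP_{x,y}\equiv P_{x,y}\pmod{q^{k+1}}.\]
In Section \ref{secFinite} we deduce that this congruence holds in all finite Weyl groups once $p$ exceeds a bound depending only on $k$. For symmetric groups, the coefficients of $q$, $q^2$ and $q^3$ do not depend on $p$ at all. This is optimal. We do not obtain a formula for the coefficient of $q^k$, $k\geq2$, when the hypothesis on short subintervals fails.

\section{Bruhat intervals and slices}\label{secBI}

Let $G$ be a complex Kac--Moody group with Borel subgroup $B$, torus $T$ and Weyl group $W$. Our general references are \cite{Ku} and \cite{BB}. The simple roots are taken to be linearly independent, and $Q$ is the lattice that they span. We write $\ell(x,y)=\ell(y)-\ell(x)$, and $\lessdot$ for the covering relation. Cohomology has coefficients in $\Bbbk=\mathbb F_p$, or in $\Bbbk=\mathbb Q$ if $p=0$.

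The Bruhat graph of $[x,y]$ joins $z$ and $t_\alpha z$ whenever both lie in $[x,y]$, where $t_\alpha$ is the reflection in a positive real root $\alpha$. We label this edge by $\alpha$. Following \cite{Pat}, a set of edges is \emph{diamond generating} if all edges can be reached from it by repeating the following step: given two adjacent edges of a $4$-cycle, add the other two. The least size of such a set is $g_{x,y}$.

For $x<y$, the poset $(x,y]$ is the face poset of a regular CW complex homeomorphic to a closed ball \cite[\S2.7]{BB}. In particular its $1$-skeleton is connected. Thus any two atoms of $[x,y]$ are linked by a sequence of squares with bottom $x$.

\begin{lemma}\label{acyclic}
Let $x<y$. Let $A^\bullet$ be a complex with $A^r=\bigoplus A_w$, the sum being over $w\in[x,y]$ with $\ell(x,w)=r$. Assume that each $A_w$ is a line, and that the component $A_w\to A_{w'}$ of the differential is non-zero exactly when $w\lessdot w'$. Then $A^\bullet$ is exact.
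\end{lemma}
\begin{proof}
By induction on $\ell(w)$, we choose bases of the lines $A_w$ in which the entries of the differential are the incidence numbers of the ball. Suppose that this has been done below $w$. Since $d^2=0$, the entries of the maps into $A_w$ form a non-zero reduced cycle of top dimension on the boundary sphere of the cell $w$. After rescaling the basis of $A_w$, this is the fundamental cycle. Hence $A^\bullet$ is the augmented cochain complex of a ball.
\end{proof}

Let $X_w$ and $X^w$ be the Schubert cell and the opposite cell through the point $w\in G/B$, and let $i_w$ be the inclusion of $X_w$. Put
\[N_{x,y}=X^x\cap\overline{X}_y,\qquad \calR_{x,y}=X^x\cap X_y.\]
The \emph{slice} $N_{x,y}$ is a normal irreducible affine variety of dimension $\ell(x,y)$. It is stratified by the smooth connected varieties $\calR_{x,w}$, $w\in[x,y]$, and a cocharacter of $T$ contracts it to $x$. If $x\lessdot a$ has label $\alpha$, then $N_{x,a}$ is a line and $\calR_{x,a}\cong T/\ker\alpha$.

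The action of a unipotent subgroup of $B$ identifies $X_x\times N_{x,y}$ with an open subset of $\overline X_y$, compatibly with $T$ and with the strata. Together with the contraction, this gives natural isomorphisms
\begin{equation}\label{costalk}
H^j(i_x^!\calF)\cong H^j_{\{x\}}(N_{x,y},\calF)\cong H^j_c(N_{x,y},\calF)
\end{equation}
for every $B$-equivariant constructible complex $\calF$ on $\overline X_y$. Since $N_{x,y}$ is contractible, we also get
\begin{equation}\label{link}
H^2_c(N_{x,y})\cong H^1(N_{x,y}\setminus\{x\}),
\end{equation}
compatibly with restriction to the smaller slices $N_{x,w}$.

\section{Parity sheaves and $p$-Kazhdan--Lusztig polynomials}\label{secPar}

Let $\calE_y$ be the indecomposable parity sheaf on $\overline X_y$ which extends $\Bbbk_{X_y}[\ell(y)]$, see \cite{JMW}. It is self-dual and $B$-equivariant. By definition,
\[\pP_{x,y}(q)=\sum_i\dim H^{2i-\ell(y)}(i_x^*\calE_y)\,q^i.\]
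The complex $\calE_y[-\ell(y)]$ is a summand of the direct image of $\Bbbk$ under a Bott--Samelson resolution, whose fibres are connected. So its cohomology sheaves lie in even degrees $\geq0$, and the one in degree $0$ is $\Bbbk_{\overline X_y}$. In particular $\pP_{x,y}(0)=1$ for $x\leq y$.

Set $\ph_{x,y}=v^{\ell(x,y)}\,\pP_{x,y}(v^{-2})$ and $h_{x,y}={}^0h_{x,y}$. Recall that $h_{x,y}\in v\bbZ_{\geq0}[v]$ for $x<y$. We write $\Gamma_x^j(\calF)=H^{j-\ell(x)}(i_x^!\calF)$. Self-duality gives
\begin{equation}\label{gamma}
\ph_{x,y}=\sum_j\dim\Gamma_x^j(\calE_y)\,v^j.
\end{equation}
By \cite[Proposition 4.2]{JeW} we have
\begin{equation}\label{basechange}
\ph_{x,y}=\sum_{z\in[x,y]}m_{z,y}\,h_{x,z},
\end{equation}
where $m_{y,y}=1$ and each $m_{z,y}\in\bbZ_{\geq0}[v,v^{-1}]$ is invariant under $v\mapsto v^{-1}$. The exponents of $m_{z,y}$ have the parity of $\ell(z,y)$. Since $\pP_{z,y}$ and $P_{z,y}$ have the same constant term, for $z<y$ these exponents are at most $\ell(z,y)-2$ in absolute value.

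The next lemma is the standard vanishing of intersection forms on an indecomposable parity sheaf.

\begin{lemma}\label{form}
For $x<y$, the map $i_x^!\calE_y\to i_x^*\calE_y$ is zero on cohomology.
\end{lemma}
\begin{proof}
Both complexes are sums of shifted constant sheaves on the affine space $X_x$. This cell is closed in the open set $U=\bigcup_{w\in[x,y]}X_w$ of $\overline X_y$. If the map were non-zero, adjunction would exhibit a shift of $\Bbbk_{X_x}$ as a summand of $\calE_y|_U$. But $\calE_y|_U$ is indecomposable \cite[Proposition 2.11]{JMW}.
\end{proof}

For $\ell(z,y)\geq2$, let $\varepsilon_{z,y}$ be the coefficient of $v^{\ell(z,y)-2}$ in $m_{z,y}$. Comparing the coefficients of $v^{\ell(x,y)-2}$ in \eqref{basechange}, we find
\begin{equation}\label{sumeps}
{}^pq_{x,y}=q_{x,y}+\sum_{\substack{z\in[x,y]\\ \ell(z,y)\geq2}}\varepsilon_{z,y}.
\end{equation}

\begin{prop}\label{epsH}
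If $\ell(z,y)\geq2$, then $\varepsilon_{z,y}=\dim H^2_c(N_{z,y})$.
\end{prop}
\begin{proof}
Put $n=\ell(z,y)$ and $N=N_{z,y}$. For $z<u\leq y$, all exponents of $m_{u,y}h_{z,u}$ exceed $2-n$. By \eqref{basechange} and the symmetry of $m_{z,y}$, the coefficient of $v^{2-n}$ in $\ph_{z,y}$ is therefore $\varepsilon_{z,y}$. Let $\calF$ be the restriction of $\calE_y[-\ell(y)]$ to $N$. Then \eqref{costalk} and \eqref{gamma} give $\varepsilon_{z,y}=\dim H^2_{\{z\}}(N,\calF)$.

The truncation triangle $\Bbbk_N\to\calF\to\tau_{\geq2}\calF$ yields an exact sequence
\[0\to H^2_{\{z\}}(N,\Bbbk)\to H^2_{\{z\}}(N,\calF)\to H^0_{\{z\}}(N,\mathcal H^2\calF).\]
The last term embeds in the stalk $(\mathcal H^2\calF)_z$. So the last arrow is zero by Lemma \ref{form}, and we conclude by \eqref{costalk}.
\end{proof}

\section{Singular squares}\label{secSq}

Let $[z,w]=\{z,a,a',w\}$ be a square. Denote the labels of $z\lessdot a$ and $z\lessdot a'$ by $\alpha_a$ and $\alpha_{a'}$. Let $\Lambda_{z,w}\subseteq Q$ be the lattice spanned by the four labels of the square. The proof of Lemma \ref{square} shows that it has rank $2$.

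\begin{definition}
The \emph{index} of the square is $[\Lambda_{z,w}:\bbZ\alpha_a+\bbZ\alpha_{a'}]$. The square is \emph{$p$-singular} if its index is zero in $\Bbbk$.
\end{definition}

We identify $H^2_c(N_{z,a})\cong H^1(T/\ker\alpha_a)$ with $\Bbbk$ by means of the character $\alpha_a$, and likewise for $a'$. Let $\bar\alpha$ be the image of a real root $\alpha$ in $Q\otimes\Bbbk$. It is non-zero, because $\alpha$ is conjugate under $W$ to a simple root.

\begin{lemma}\label{square}
Restriction to $N_{z,a}$ and $N_{z,a'}$ identifies $H^2_c(N_{z,w})$ with a subspace $K_w\subseteq\Bbbk^2$. If the square is not $p$-singular, then $K_w=0$. If it is $p$-singular, then $\bar\alpha_a$ and $\bar\alpha_{a'}$ are proportional and
\[K_w=\{(\lambda,\lambda')\mid\lambda\bar\alpha_a=\lambda'\bar\alpha_{a'}\}.\]
\end{lemma}
\begin{proof}
Let $N=N_{z,w}$ and let $\beta$ be the label of $a\lessdot w$. We first find the kernel of the action of $T$ on $N$. By normality, $\overline X_w$ is smooth along the orbit $X_a$, so $N$ is smooth at any point $\eta\in\calR_{z,a}$. The stabiliser of $\eta$ is $\ker\alpha_a$, and it fixes the connected curve $\calR_{z,a}\cup\{a\}$ pointwise. Along this curve it acts on the normal line to $X_a$ in $\overline X_w$ by a constant character. Evaluating at $a$, we see that this character is $-\beta$. Thus its weights on $T_\eta N$ are $0$ and $-\beta$.

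A diagonalisable group which acts trivially on the tangent space at a fixed point of an irreducible variety acts trivially on the variety. So the kernel of the action is $\ker\alpha_a\cap\ker\beta$. It follows that $N$ is an affine toric surface for a torus with character lattice $\bbZ\alpha_a\oplus\bbZ\beta$. The same argument applies to $a'$, so this lattice is $\Lambda_{z,w}$.

The surface $N\setminus\{z\}$ is the union of two toric charts. They retract onto $\calR_{z,a}$ and $\calR_{z,a'}$, and they meet in the open orbit. By \eqref{link} and the Mayer--Vietoris sequence,
\[H^2_c(N)\cong\{(\lambda,\lambda')\in\Bbbk^2\mid\lambda\alpha_a=\lambda'\alpha_{a'}\text{ in }\Lambda_{z,w}\otimes\Bbbk\}.\]
This space is non-zero exactly when the square is $p$-singular. It lies in the space of solutions of $\lambda\bar\alpha_a=\lambda'\bar\alpha_{a'}$, which has dimension at most $1$. The lemma follows.
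\end{proof}

In particular, $\pP_{z,w}=1+q$ if the square is $p$-singular and $\pP_{z,w}=1$ otherwise. Compare the criterion for $p$-smoothness in \cite{JuW}.

\begin{example}\label{finiteindex}
Let $W$ be finite. The labels of a square lie in a root subsystem of rank $2$. In types $A_1\times A_1$ and $A_2$, any two distinct positive roots span the root lattice. In type $B_2$ they span a sublattice of index at most $2$, and in type $G_2$ one of index at most $3$. Hence there are no $p$-singular squares in type $ADE$, none in types $B$, $C$, $F$ if $p\neq2$, and none in type $G_2$ if $p\neq2,3$. In type $B_2$, with simple reflections $s$ and $t$, exactly one of $[s,sts]$ and $[t,tst]$ has index $2$.
\end{example}

\section{The coefficient of $q$ in arbitrary characteristic}\label{secMain}

To pass from squares to arbitrary intervals we need the lowest cohomology of the strata. The argument on socles below is taken from \cite[\S2.1]{BBM}. We repeat it because our setting is more general.

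\begin{lemma}\label{lowest}
Let $z\leq w$ and $r=\ell(z,w)$. Then $H^i_c(\calR_{z,w})=0$ for $i<r$, and $H^r_c(\calR_{z,w})$ is a line. For $w\lessdot w'$, the connecting map $H^r_c(\calR_{z,w})\to H^{r+1}_c(\calR_{z,w'})$ is bijective.
\end{lemma}
\begin{proof}
Consider the perverse sheaves $M_w=i_{w!}\Bbbk[\ell(w)]$. Adjunction and \eqref{costalk} give $H_c^{r+j}(\calR_{z,w})\cong\Hom(M_z,M_w[j])$, which vanishes for $j<0$. For $j=0$, the connecting map is composition with the morphism $M_w\to M_{w'}$ defined by the constant sheaf on $X_w\cup X_{w'}$. This morphism is non-zero, since $X_w\cup X_{w'}$ is connected. It therefore suffices to show that non-zero morphisms $M_z\to M_w$ are injective and unique up to a scalar.

For a simple reflection $s$, let $\pi_s\colon G/B\to G/P_s$ be the associated $\mathbb P^1$-fibration. Every simple Bruhat-constructible perverse sheaf other than $M_e$ has the form $\pi_s^*L[1]$ for some $s$ and some perverse sheaf $L$. The complex $\pi_{s*}M_w$ is a perverse sheaf or the shift of one by $[-1]$. Hence
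\[\Hom(\pi_s^*L[1],M_w)=\Hom(L,\pi_{s*}M_w[-1])=0.\]
So $M_e$ is the only possible simple subobject of $M_w$. If $ws<w$, there is an exact sequence $0\to M_{ws}\to M_w\to\pi_s^*M[1]\to0$ with $M$ perverse. By induction, $M_e$ occurs exactly once as a composition factor of $M_w$.

The image of a non-zero morphism $M_z\to M_w$ must contain $M_e$. Its kernel then cannot contain $M_e$, and so it is zero. In particular, restriction to socles embeds $\Hom(M_z,M_w)$ in $\Hom(M_e,M_e)=\Bbbk$.
\end{proof}

\begin{prop}\label{H2}
Let $\ell(z,y)\geq2$. If every square $[z,w]$ with $w\leq y$ is $p$-singular, then $H^2_c(N_{z,y})$ is a line. Otherwise it is zero.
\end{prop}
\begin{proof}
Filtering $N_{z,y}$ by the dimension of the strata gives a spectral sequence
\[E_1^{r,j}=\bigoplus_{\substack{w\in[z,y]\\ \ell(z,w)=r}}H_c^{r+j}(\calR_{z,w})\ \Longrightarrow\ H_c^{r+j}(N_{z,y}).\]
By Lemma \ref{lowest}, the rows $j<0$ vanish. By Lemmas \ref{lowest} and \ref{acyclic}, the row $j=0$ is exact. Moreover $E_1^{0,j}=0$ for $j>0$, since $\calR_{z,z}$ is a point. Therefore
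\[H^2_c(N_{z,y})\cong\ker\bigl(d_1\colon E_1^{1,1}\to E_1^{2,1}\bigr).\]
Here $E_1^{1,1}\cong\bigoplus_aH^2_c(N_{z,a})$, where $a$ runs over the atoms of $[z,y]$, and the isomorphism is given by restriction.

Let $[z,w]$ be a square with atoms $a$ and $a'$. The component of $d_1$ indexed by $w$ involves only $a$ and $a'$, and it coincides with the corresponding differential for $N_{z,w}$. By the above, applied to $N_{z,w}$, its kernel is $K_w$. Thus
\[H^2_c(N_{z,y})\cong\{(\lambda_a)_a\mid(\lambda_a,\lambda_{a'})\in K_w\text{ for every square }\{z,a,a',w\}\subseteq[z,y]\}.\]

We now use Lemma \ref{square} and the fact that the atoms are linked by squares. If one coordinate of a solution vanishes, then all of them do. So a single square which is not $p$-singular forces the space to be zero. If all the squares are $p$-singular, then all the vectors $\bar\alpha_a$ span the same line in $Q\otimes\Bbbk$. The conditions then say that $\lambda_a\bar\alpha_a$ is independent of $a$, and the solutions form a line.
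\end{proof}

\begin{theorem}\label{main}
Let $W$ be the Weyl group of a Kac--Moody group and let $p$ be a prime or zero. For all $x\leq y$ in $W$,
\[{}^pq_{x,y}=c_{x,y}-g_{x,y}+{}^pt_{x,y}.\]
\end{theorem}
\begin{proof}
By Propositions \ref{epsH} and \ref{H2}, the sum in \eqref{sumeps} equals ${}^pt_{x,y}$. By \cite[Theorem 1.2]{BGL}, formula \eqref{patimo} holds in $W$.
\end{proof}

Together with Example \ref{finiteindex}, this gives the following.

\begin{cor}
The number ${}^pq_{x,y}$ is determined by the poset $[x,y]$ and its set of $p$-singular squares. It equals $c_{x,y}-g_{x,y}$ for every $p$ in type $ADE$, for $p\neq2$ in types $B$, $C$, $F$, and for $p\neq2,3$ in type $G_2$.
\end{cor}

\begin{example}
Let $G$ be of type $\widetilde A_1$ and let $z$ have length $n-1\geq1$. There are two squares $[z,w]$. The index is $n$ when $z$ and $w$ begin with the same letter, and $1$ otherwise. So if $\ell(y)=n+1\geq3$, only one element $z$ can contribute to ${}^pt_{e,y}$. Since $q_{e,y}=0$, we get ${}^pq_{e,y}=1$ if $p\mid n$ and ${}^pq_{e,y}=0$ otherwise. The correction term is therefore needed for every prime.
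\end{example}

\begin{remark}
Elements $z$ with $\ell(z,y)>2$ do contribute in general. In type $C_3$, for $p=2$, there is an interval of length $3$ with $m_{z,y}=v+v^{-1}$ \cite[\S5]{JeW}.
\end{remark}

\section{Higher coefficients}\label{secHigher}

In this section $p$ is a prime. We work in the mixed derived category of Achar and Riche, which is the bounded homotopy category of Bruhat-constructible parity complexes on $G/B$. The shift of a parity complex is now written $\{1\}$, and $[1]$ is the shift in the homotopy category. We need three properties of the standard objects $\Delta_w$ of this category \cite[\S\S2--4]{AR}.
\begin{enumerate}
\item[(i)] For a parity complex $\calF$, the space $\Hom(\Delta_z,\calF\{j\}[i])$ is $\Gamma_z^j(\calF)$ if $i=0$ and is zero otherwise.
\item[(ii)] $\Delta_y$ is the convolution, along a reduced word for $y$, of the complexes $\calE_s\to\calE_e\{1\}$ placed in degrees $0$ and $1$.
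\item[(iii)] Each $\Delta_w$ lies in the heart of a t-structure which is preserved by $\{-1\}[1]$. Hence $\Hom(\Delta_z,\Delta_y\{j\}[i])=0$ if $i+j<0$.
\end{enumerate}
The complex in (ii) is the Rouquier complex. The idea of using it in place of the weak Lefschetz theorem is due to Elias and Williamson \cite{EW}.

\begin{lemma}\label{rouquier}
For each $y\in W$ there is a bounded complex $C^0\to C^1\to\cdots$ of parity complexes, with a decomposition of each term into indecomposables, such that:
\begin{enumerate}
\item[(a)] $\calE_y$ is a summand of $C^0$, and every other summand of every term is of the form $\calE_u\{n\}$ with $u<y$ and $n\leq\ell(u,y)$;
\item[(b)] for all $z$, the complex $\Gamma_z^{-n}(C^\bullet)$ is exact in every degree $i<n$;
\item[(c)] for each summand $\calE_z\{n\}$ of $C^{i+1}$, the component $C^i\to\calE_z\{n\}$ of the differential induces zero on $\Gamma_z^\bullet$.
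\end{enumerate}
\end{lemma}
\begin{proof}
Start from the complex in (ii). Cancel contractible summands until no component of the differential between two indecomposables is an isomorphism.

Each term of the original complex is a sum of direct images of $\Bbbk\{\ell(y)\}$ from Bott--Samelson varieties of subwords. So it has no cohomology sheaves below degree $-\ell(y)$, which gives $n\leq\ell(u,y)$. Only the full word contributes over $X_y$. This proves (a). Part (b) follows from (i) and (iii).

For (c), suppose that a component $f\colon\calE_u\{n'\}\to\calE_z\{n\}$ is non-zero on $\Gamma_z^\bullet$. The map $i_z^!\calE_z\to i_z^*\calE_z$ is an isomorphism. By naturality, $i_z^!\calE_u\to i_z^*\calE_u$ is then non-zero on cohomology. Lemma \ref{form} forces $u=z$, and hence $n'=n$. Now $f$ is invertible on $X_z$, so it is not nilpotent. As $\calE_z$ is indecomposable, $f$ is an isomorphism, which we have excluded.
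\end{proof}

\begin{theorem}\label{local}
Let $x\leq y$ and $k\geq1$. Assume that $\pP_{z,u}=P_{z,u}$ for every subinterval $[z,u]\subseteq[x,y]$ with $\ell(z,u)\leq2k$. Then
\[\pP_{x,y}\equiv P_{x,y}\pmod{q^{k+1}}.\]
\end{theorem}
\begin{proof}
We may assume that $\ell(x,y)>2k$. By induction on the length, we may also assume that the congruence holds on every proper subinterval. As all terms in \eqref{basechange} are non-negative, this gives
\begin{equation}\label{mbound}
\deg m_{z,u}\leq\ell(z,u)-2k-2\qquad\text{whenever $z<u$ and $[z,u]\subsetneq[x,y]$.}
\end{equation}
For such a subinterval, an exponent $j\leq0$ of $\ph_{z,u}$ cannot come from $h_{z,u}$. It comes from some $m_{w,u}h_{z,w}$ with $z\leq w<u$. By \eqref{mbound} and the symmetry of $m_{w,u}$, we obtain
\begin{equation}\label{gap}
\Gamma_z^j(\calE_u)\neq0\ \text{ and }\ j\leq0\quad\Longrightarrow\quad j\geq2k+2-\ell(z,u).
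\end{equation}

Let $C^\bullet$ be as in Lemma \ref{rouquier}. Call $z\in[x,y]$ \emph{obstructed} if there are integers $i\geq0$ and $n$ with
\[n>i\qquad\text{and}\qquad n\geq\ell(z,y)-2k,\]
and an element $\xi\in\Gamma_z^{-n}(C^i)$ which is not in the image of the differential.

Suppose that the congruence fails for $[x,y]$. By \eqref{basechange} and \eqref{mbound}, the polynomial $m_{x,y}$ has an exponent $n\geq\ell(x,y)-2k>0$. By symmetry it also has the exponent $-n$, so $\Gamma_x^{-n}(\calE_y)\neq0$. Since $C^{-1}=0$, the element $x$ is obstructed, with $i=0$.

Now let $z$ be a maximal obstructed element, with data $i$, $n$, $\xi$. By (b) we have $d\xi\neq0$. Choose a summand $\calE_u\{n'\}$ of $C^{i+1}$ in which $d\xi$ has a non-zero component, and put $j=n'-n$. Then $\Gamma_z^j(\calE_u)\neq0$, so $z\leq u$. We have $u\neq z$ by (c), and $u<y$ by (a).

\textbf{Case 1:} $j\leq0$. By \eqref{gap},
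\[n'=n+j\geq\bigl(\ell(z,y)-2k\bigr)+\bigl(2k+2-\ell(z,u)\bigr)=\ell(u,y)+2.\]
This contradicts (a).

\textbf{Case 2:} $j\geq1$. Then $n'>i+1$ and $n'\geq\ell(u,y)-2k$. By (c), a generator of the line $\Gamma_u^{-n'}(\calE_u\{n'\})\subseteq\Gamma_u^{-n'}(C^{i+1})$ is not in the image of the differential. So $u$ is obstructed, which contradicts the maximality of $z$.
\end{proof}

\section{Finite Weyl groups}\label{secFinite}

Let $G$ now be reductive. The hypothesis of Theorem \ref{local} can then be checked in bounded rank. The next lemma combines two known arguments. The isomorphism of slices is that of Woo \cite{Wo}, and the comparison of resolutions is due to McNamara \cite{McN} and to Hone and Williamson \cite{HW}.

\begin{lemma}\label{levi}
Let $z\leq u$ in $W$. There is a Levi subgroup $L$ of semisimple rank at most $\ell(z,u)$, and a pair $z'\leq u'$ in its Weyl group, such that $\pP_{z,u}=\pP_{z',u'}$ for every $p\geq0$.
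\end{lemma}
\begin{proof}
Choose a maximal chain in $[z,u]$. Let $L\supseteq T$ be the Levi subgroup whose roots are those in the linear span of the labels of the chain. The orbit $L\cdot z\subseteq G/B$ is a flag variety of $L$ and contains the chain. Its non-empty intersections with the cells $X_w$ and $X^w$ are its own Schubert cells and opposite cells. Let $z'$ and $u'$ index the points $z$ and $u$ in it. The chain remains increasing, so $\ell(z',u')\geq\ell(z,u)$. The slice $N_{z',u'}$ for $L$ is closed in the irreducible variety $N_{z,u}$. Comparing dimensions, the two slices are equal.

It remains to see that $\calF=\calE_u[-\ell(u)]|_N$ depends only on the variety $N=N_{z,u}$. First, $\calF$ is indecomposable. Indeed it has generic rank one, and a summand with smaller support would contradict Lemma \ref{form} on a stratum which is open in that support. Next, $\calF$ is a summand of $\pi_*\Bbbk$ for a resolution $\pi$ of $N$, obtained by restricting a Bott--Samelson resolution.

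Given two resolutions $\pi$ and $\pi'$ of $N$, consider the component of their fibre product which dominates $N$. Its fundamental class defines morphisms between $\pi_*\Bbbk$ and $\pi'_*\Bbbk$ in both directions, and these are isomorphisms over a dense open set. They induce morphisms between the indecomposable summands with dense support. The two composites are not nilpotent, hence invertible. So these summands are isomorphic.
\end{proof}

\begin{theorem}\label{finite}
For every $k\geq1$ there is an integer $p_0(k)$ such that
\[\pP_{x,y}\equiv P_{x,y}\pmod{q^{k+1}}\]
for all primes $p>p_0(k)$, all reductive groups $G$ and all $x\leq y$ in $W$. Moreover, the congruence holds
\begin{enumerate}
\item[(a)] in type $A$, for $k=3$ and every prime $p$;
\item[(b)] in type $ADE$, for $k=2$ and every odd prime $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{local} and Lemma \ref{levi}, it suffices that $\pP=P$ for every Levi subgroup of semisimple rank at most $2k$. This can be checked on simple factors. There are finitely many root systems of rank at most $2k$, and for each of them $\pP=P$ when $p$ is large \cite[Proposition 4.2]{JeW}. This gives $p_0(k)$.

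It is known that $\pP=P$ for all $p$ in type $A_n$ with $n\leq6$, and for all $p\neq2$ in type $D_4$, see \cite{WB} and \cite[\S5]{JeW}. This gives (a) and (b).
\end{proof}

\begin{remark}
Braden's examples (see the appendix to \cite{WB}, and \cite[\S5]{JeW}) give intervals with $m_{x,y}=1$ for $p=2$, of length $8$ in type $A_7$ and of length $4$ in type $D_4$. So (a) is false for $k=4$, and (b) is false for $p=2$. In particular, in type $ADE$ the independence of $p$ holds for the coefficient of $q$ and fails for that of $q^2$.

By the invariance theorem of \cite{OAI,GGZZ}, the coefficients covered by Theorems \ref{local} and \ref{finite} depend only on the poset $[x,y]$. None of the proofs above uses that theorem.
\end{remark}

\end{document}
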